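\documentclass[aps,pre,onecolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,float,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}

\begin{document}

\title{Training neural network ensembles via trajectory sampling in logarithmically many sweeps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A neural network ensemble (NNE) can be trained without gradients by sampling diffusive trajectories of the parameters, tilted towards low time-integrated loss. Existing schemes of this kind have no bound on their convergence time, their acceptance can be exponentially small in the network size, and their minibatch version is approximate. We give an exact minibatch scheme for ensembles of $\tau$ networks, each an average of $M$ bounded subnetworks, and prove that it reaches the tilted distribution within error $\varepsilon$ in $O(\log(M\tau/\varepsilon))$ sweeps. At any fixed temperature per subnetwork, step size and positive weight decay, the constant is independent of $M$, $\tau$, the number of parameters and the size of the dataset. The subnetworks may be deep and discontinuous. For the square loss, training then costs as many evaluations as running the ensemble on logarithmically many inputs. We also show that moves of whole models can need a time exponential in $M$, and that exponential dependence on the inverse temperature is unavoidable.
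\end{abstract}

\maketitle

\section{Introduction}

Ensembles of neural networks (NNs) are usually built by running gradient descent once for each member. Mair, Rose and Garrahan \cite{MRG} proposed to train all the members together. They identify an NN ensemble (NNE) with the trajectory of a random walk in parameter space, tilt the walk towards small time-integrated loss, and draw from the tilted distribution by transition path sampling (TPS) \cite{TPS}. Only values of the loss are needed. They computed the stationary loss for a linear perceptron and studied other models numerically.

Two difficulties were left open in Ref.~\cite{MRG}: acceptance falls exponentially with the size of the network, and each move reads the whole dataset. Mair, Causer and Garrahan \cite{MCG} addressed the second with a minibatch test that relies on a normal approximation. Neither work bounds the time to converge. Smaller moves raise the acceptance, but this alone gives no such bound, because the loss is non-convex and couples all the weights.

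The closest rigorous results concern a single network. For two-layer networks in the mean-field scaling \cite{MMN}, Kook \emph{et al.}~\cite{Kook}, Wang \cite{Wang}, and Chewi, Nitanda and Zhang \cite{CNZ} proved that Langevin dynamics converges at a rate independent of the width; see Refs.~\cite{PFP,TJB} for related work on wide Bayesian networks. Langevin dynamics needs gradients. Moreover, if the whole trajectory of a neuron is treated as one particle, the bound of Ref.~\cite{CNZ} deteriorates at least exponentially with the trajectory length. The bound of Ref.~\cite{Wang} takes the one-particle rate as an input and loses a factor proportional to the particle's dimension. For hidden Markov models there are block samplers with rates uniform in the length \cite{SLM}, but under strong mixing assumptions that Gaussian steps do not satisfy.

In this paper we remove both difficulties for networks that average any number of bounded subnetworks. Our TPS scheme is gradient-free, uses minibatches of bounded mean size, and obeys detailed balance exactly. We prove that its convergence rate per sweep is uniform in the width, the ensemble size, the number of parameters and the number of data points. To our knowledge this is the first bound on the convergence time of trajectory training, and no bound with all four uniformities was known for this distribution even with access to gradients.

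Section~\ref{sec:model} defines the networks and their trajectory ensembles. Section~\ref{sec:tps} gives the algorithm and states the theorem, which we prove for one subnetwork in Sec.~\ref{sec:one} and in general in Sec.~\ref{sec:many}. Section~\ref{sec:further} bounds the trained loss and gives two lower bounds on the cost. We conclude in Sec.~\ref{sec:conc}. The Appendix proves the underlying correlation estimate.

\section{Neural networks and their trajectory ensembles}
\label{sec:model}

\subsection{Neural networks}

We consider networks with parameters $\theta=(w_1,\dots,w_M)$, $w_j\in\mathbb R^d$, and output
\begin{equation}
f_\theta(x)=\frac1M\sum_{j=1}^M\phi(w_j,x).
\end{equation}
We call each term a \emph{branch}. The function $\phi$ may be vector valued, and we assume only that it is measurable with $|\phi|\le1$. If a branch is one neuron, $f_\theta$ is a two-layer network in the mean-field scaling. A branch can also be a deep network with a bounded last layer, so $M=1$ covers any architecture with bounded output. Threshold units are allowed.

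For $N$ data points the loss is
\begin{equation}
L(\theta)=R(f_\theta)+\frac{\lambda}{2M}\sum_j|w_j|^2,\qquad
R(f)=\frac1N\sum_{i=1}^N\ell_i(f(x_i)),
\end{equation}
where $\lambda\ge0$ is the weight decay. Each $\ell_i$ is convex and $C^3$ on the unit ball, with its first three derivatives bounded by $1$ in operator norm. The square loss and the softmax cross entropy satisfy this after rescaling. In general $L$ is neither convex nor continuous in $\theta$.

\subsection{Ensembles as trajectories}

Following Ref.~\cite{MRG}, a trained NNE is a trajectory $\Theta=(\theta_1,\dots,\theta_\tau)$ drawn from
\begin{equation}
\pi(\Theta)\propto p(\theta_1)\exp\Big[-s\sum_{t=1}^\tau L(\theta_t)-\frac1{2\sigma^2}\sum_{t=1}^{\tau-1}|\theta_{t+1}-\theta_t|^2\Big].
\end{equation}
We take $p$ to be a centred isotropic Gaussian; it may also be flat if $\lambda>0$. The entropy is extensive in $M$, so we write $s=\beta M$, with $\beta$ the inverse temperature per branch. We also set $m=\beta\lambda$. Collecting the quadratic terms,
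\begin{equation}
\pi(d\Theta)\propto e^{-H(\Theta)}\prod_{j=1}^M\gamma(dw_{j,1}\cdots dw_{j,\tau}),\qquad
H=\beta M\sum_tR(f_{\theta_t}),
\label{eq:pi}
\end{equation}
where $\gamma$ is a Gaussian chain with springs $\sigma^{-2}$ and on-site stiffness $m$.

Two combinations of the hyperparameters will matter:
\begin{equation}
n=\min\Big\{\tau,\Big\lceil\frac{6}{\sigma\sqrt m}\Big\rceil\Big\},\qquad B=2\beta n .
\label{eq:nB}
\end{equation}
Here $n$ is the correlation time of $\gamma$, and $B$ is the inverse temperature accumulated over that time. For $\lambda>0$ both stay bounded as $\tau\to\infty$. For $\lambda=0$ we have $n=\tau$. We divide $\{1,\dots,\tau\}$ into $K=\lceil\tau/n\rceil$ consecutive \emph{cells} of length $n$, the last possibly shorter.

A \emph{block} $\alpha=(j,I)$ consists of the parameters of branch $j$ in cell $I$. For $F\ge0$ let $\Ent F=\E[F\log F]-\E F\log\E F$. A subscript $\alpha$ on $\E$, $\Var$ or $\Ent$ means that everything outside the block is held fixed. Subscripts $j$ and $I$ have the same meaning for a whole branch and a whole cell. The letter $c$ and the symbol $O(\cdot)$ in proofs stand for absolute constants, which may change from line to line.

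\section{Training NNEs with single-branch path sampling}
\label{sec:tps}

\subsection{Generating dynamics: bridges plus Poisson minibatches}

A move redraws one block from the Gaussian bridge of $\gamma$, which takes $O(nd)$ operations. It then compares the proposal with the network from which branch $j$ has been removed. Let $g_{i,t}=M^{-1}\sum_{k\ne j}\phi(w_{k,t},x_i)$ and define
\begin{equation}
e_{i,t}(w)=\frac12+\frac M2\Big[\ell_i\Big(g_{i,t}+\frac{\phi(w,x_i)}M\Big)-\ell_i(g_{i,t})\Big].
\label{eq:e}
\end{equation}
This lies in $[0,1]$ because $\ell_i$ is $1$-Lipschitz. We use it as a rejection probability in a Poisson number of tests. Poisson thinning of this kind is familiar from the exact simulation of diffusions \cite{BPR} and from exact minibatch samplers \cite{Cornish,ZDS}.

\begin{algorithm}[H]
\caption{\label{alg}One move of single-branch TPS}
\begin{algorithmic}[1]
\State Choose a block $(j,I)$ uniformly.
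\State Draw $(w'_t)_{t\in I}$ from $\gamma$, conditioned on branch $j$ outside $I$.
\State Draw $Q$ from the Poisson distribution of mean $2\beta|I|$.
\State Perform $Q$ independent tests. Each picks $t\in I$ and $i\in\{1,\dots,N\}$ uniformly, and fails with probability $e_{i,t}(w'_t)$.
\State If no test fails, set $w_{j,t}\gets w'_t$ for all $t\in I$.
\end{algorithmic}
\end{algorithm}

The number of failed tests is Poisson, so the proposal is accepted with probability
\begin{equation}
\exp\Big[-\sum_{t\in I}V_t(w'_t)\Big],\qquad
V_t=\frac{2\beta}N\sum_ie_{i,t}\in[0,B/n].
\label{eq:V}
\end{equation}
By Eq.~\eqref{eq:e}, $\sum_tV_t(w_{j,t})$ equals $H$ up to terms that do not involve branch $j$. An accepted proposal therefore has exactly the conditional law of the block under $\pi$. The transition operator is
\begin{equation}
T=\frac1{MK}\sum_\alpha\big[Z_\alpha\E_\alpha+(1-Z_\alpha)\big],\qquad e^{-B}\le Z_\alpha\le1,
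\label{eq:T}
\end{equation}
where the mean acceptance $Z_\alpha$ depends only on variables outside $\alpha$. Each term is self-adjoint in $L^2(\pi)$, so detailed balance holds exactly.

A move reads at most $B$ data points on average, and a test costs one forward pass of one model on one input. For the square loss $\ell_i(f)=|f-y_i|^2/4$, with $|y_i|\le1$, a test can be made cheaper. Write $\phi'=\phi(w'_t,x_i)$ and pick $k\in\{1,\dots,M\}$ uniformly. Set $\hat g=\phi(w_{k,t},x_i)$ if $k\ne j$, and $\hat g=\phi'/2$ if $k=j$. Then
\begin{equation}
\hat e=\tfrac12+\tfrac14(\hat g-y_i)\cdot\phi'
\label{eq:ehat}
\end{equation}
lies in $[0,1]$ and has mean $e_{i,t}(w'_t)$. Using $\hat e$ leaves $T$ unchanged and needs at most two branch evaluations.

\subsection{Convergence of training}

A \emph{sweep} is $MK$ moves, one attempt per block on average. Our main result is the following.

\begin{theorem}
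\label{thm}
Let $P_k$ be the law of the trajectory after $k$ moves of Algorithm~\ref{alg}. For all $d$, $M$, $\tau$ and $N$, and all $\phi$ and $\ell_i$ as in Sec.~\ref{sec:model},
\begin{equation}
\KL(P_k\|\pi)\le e^{-k/(\Gamma MK)}\KL(P_0\|\pi),
\label{eq:main}
\end{equation}
where, for an absolute constant $c$, one can take
\begin{align}
\Gamma&=(2n)^{c(1+B)^2}&&\text{if }M\ge(2n)^{c(1+B)^2},\label{eq:wide}\\
\Gamma&=(2n)^{c(1+MB)^2}&&\text{otherwise}.\label{eq:narrow}
\end{align}
In particular, $\Gamma$ is bounded by a function of $n$ and $B$ alone. Starting from $P_0=\gamma^{\otimes M}$, the total variation distance to $\pi$ is at most $\varepsilon$ after $\Gamma\log(\beta M\tau/\varepsilon^2)$ sweeps.
\end{theorem}

At fixed $\beta$, $\sigma$ and $\lambda>0$, training thus takes $O(M\tau\log(M\tau/\varepsilon))$ tests on average. For the square loss, Eq.~\eqref{eq:ehat} makes the number of branch evaluations of the same order. For comparison, one prediction by the trained ensemble takes $M\tau$ branch evaluations.

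We will prove the entropy factorisation
\begin{equation}
\Ent_\pi F\le C\sum_\alpha\E_\pi\Ent_\alpha F,
\label{eq:fact}
\end{equation}
with $C$ of the form \eqref{eq:wide} or \eqref{eq:narrow}. By truncation, it is enough to do so for $F$ bounded above and away from zero. To see that this gives the theorem, note that Eq.~\eqref{eq:T} and convexity of $x\log x$ imply
\begin{equation}
\Ent_\pi(TF)\le\Ent_\pi F-\frac{e^{-B}}{MK}\sum_\alpha\E_\pi\Ent_\alpha F .
\end{equation}
The density of $P_k$ relative to $\pi$ evolves under $T$, so Eq.~\eqref{eq:main} follows with $\Gamma=e^BC$. The oscillation of $H$ is at most $2\beta M\tau$, which bounds $\KL(\gamma^{\otimes M}\|\pi)$. Pinsker's inequality gives the last statement.

Expanding Eq.~\eqref{eq:fact} around $F=1$ gives the same inequality for variances, so the spectral gap of $T$ is at least $1/(\Gamma MK)$. Testing on a function of one block shows that it is at most $1/(MK)$. The dependence of the rate on $M$ and $\tau$ is therefore sharp.

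\section{Results for a single branch}
\label{sec:one}

In this section $n<\tau$, so that $m\sigma^2n^2\ge36$. Call a Gaussian chain \emph{admissible} if its density is proportional to
\begin{equation}
\exp\Big[-\sum_t\frac{\kappa_t}2|w_{t+1}-w_t|^2-\sum_t\Big(\frac{m_t}2|w_t|^2-h_t\cdot w_t\Big)\Big],
\qquad0\le\kappa_t\le\sigma^{-2},\quad m_t\ge m,
\end{equation}
with arbitrary fields $h_t$. A \emph{tilted chain} is an admissible chain reweighted by $\exp[-\sum_tV_t(w_t)]$, for any measurable $V_t$ of oscillation at most $B/n$. An \emph{admissible ensemble} is the measure \eqref{eq:pi} with the $M$ copies of $\gamma$ replaced by admissible chains that share $\kappa_t$ and $m_t$. By Eq.~\eqref{eq:V}, each branch of an admissible ensemble is a tilted chain when the other branches are fixed.

\subsection{Correlations in time}

\begin{lemma}
\label{lem:corr}
For a tilted chain in any dimension $d$:

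(a) $\Var(v\cdot w_t)\le c(1+B)|v|^2/m_t$ for every $v\in\mathbb R^d$.

(b) Square-integrable functions of $w_t$ and of $w_{t+kn}$ have correlation coefficient at most $(1-\delta)^k$ in absolute value, where $\delta=e^{-27B}/128$.
\end{lemma}

The point is the absence of $d$. The usual route to (b) bounds the transition density below by a fixed density. That route fails here, because in high dimension the transition laws from two typical starting points are nearly mutually singular. The proof in the Appendix uses hypercontractivity instead.

\subsection{Cutting the springs}

We next remove the springs between cells by conditioning on noisy observations of the trajectory. Gaussian decoupling was used to prove functional inequalities by Bauerschmidt and Bodineau \cite{BB}. We need the following estimate of Chen and Eldan \cite{CE}.

Let $\Theta$ have a law $\nu$ with Gaussian tails, let $D$ be a linear map, and let $y_u=uD\Theta+W_u$ with $W$ an independent Brownian motion. Given $y_u=y$, the law of $\Theta$ is
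\begin{equation}
\nu_{u,y}(d\Theta)\propto e^{y\cdot D\Theta-u|D\Theta|^2/2}\,\nu(d\Theta).
\end{equation}
If the covariance of $D\Theta$ under $\nu_{u,y}$ has norm at most $\chi_u$ for every $y$, then
\begin{equation}
\Ent_\nu F\le\exp\Big(\int_0^1\chi_u\,du\Big)\,\E\Ent_{\nu_{1,y_1}}F .
\label{eq:CE}
\end{equation}
Indeed, It\^o's formula gives $\frac{d}{du}\E\Ent F=-\frac12\E\big[|\Cov(F,D\Theta)|^2/\nu_{u,y_u}(F)\big]$, with entropy and covariance taken under $\nu_{u,y_u}$. The hypothesis makes $D\Theta$ sub-Gaussian with variance proxy $\chi_u$. The variational formula for entropy then bounds this derivative below by $-\chi_u\E\Ent F$.

\begin{lemma}
\label{lem:cut}
Let $\nu$ be a tilted chain or an admissible ensemble. In the second case, assume that every admissible ensemble with the same $H$ satisfies
\begin{equation}
\Var F\le2\sum_j\E\Var_jF .
\label{eq:ES}
\end{equation}
Then there is an observation $y$ of $\Theta\sim\nu$ such that the conditional law $\nu^y$ is of the same type as $\nu$, has no springs between cells, and obeys
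\begin{equation}
\Ent_\nu F\le C_*\,\E\Ent_{\nu^y}F,\qquad C_*=(2n)^{c(1+B)^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $r$ be the smallest integer with $2^r\ge1/\delta$, so that $r\le c(1+B)$. We cut the bonds $(t,t+1)$, $t\in S$, in $r+1$ rounds. In round $0$, $S$ consists of the multiples of $2^rn$ below $\tau$. In round $l=1,\dots,r$ it consists of the odd multiples of $2^{r-l}n$. In each round we apply Eq.~\eqref{eq:CE} to the current conditional law, with
\begin{equation}
D\Theta=\big(\sqrt{\kappa_t}\,(\theta_t+\theta_{t+1})\big)_{t\in S}.
\end{equation}
Because $|a-b|^2+u|a+b|^2=(1-u)|a-b|^2+2u(|a|^2+|b|^2)$, the measure $\nu_{u,y}$ is of the same type as $\nu$. Each spring in $S$ has become $(1-u)\kappa_t$, and the stiffness at its two ends is at least $m+2u\kappa_t$.

Fix all branches but one. By Lemma~\ref{lem:corr}(a), for $t\in S$,
\begin{equation}
\Var(\sqrt{\kappa_t}\,v_t\cdot w_t)\le\frac{c(1+B)\kappa_t|v_t|^2}{m+2u\kappa_t}\le\frac{c(1+B)|v_t|^2}{m\sigma^2+2u}.
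\end{equation}
In round $0$, Lemma~\ref{lem:corr}(b) bounds the correlation of two such terms that are $k$ places apart in $S$ by $2^{-k}$. The variance of their sum is therefore at most three times the sum of their variances. In later rounds the terms are independent, since they are separated by bonds already cut. The same statements hold with $w_{t+1}$ in place of $w_t$.

This bounds the variance of any linear function of $D\Theta$ when one branch is free. For an ensemble, Eq.~\eqref{eq:ES} extends the bound to all branches together. In both cases we may take $\chi_u=c(1+B)/(m\sigma^2+2u)$. Since $m\sigma^2\ge36/n^2$, its integral is at most $c(1+B)\log(2n)$. Multiplying the factors from the $r+1$ rounds gives $C_*$.
\end{proof}

We use two standard properties of entropy. For a product measure, it is at most the sum of the mean conditional entropies of the factors. Also, by Jensen's inequality, the mean conditional entropy of $F$ can only increase when we stop conditioning on $y$. The cells are independent under $\nu^y$, so Lemma~\ref{lem:cut} gives, for every tilted chain,
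\begin{equation}
\Ent F\le C_*\sum_I\E\Ent_IF,\qquad\Var F\le C_*\sum_I\E\Var_IF .
\label{eq:one}
\end{equation}
The second inequality is the expansion of the first around $F=1$.

\section{Results for many branches}
\label{sec:many}

\subsection{Variance}

Each pair of branches interacts with strength of order $B/M$ per cell. The total interaction felt by a branch is of order $B$, and is not small. However, convexity of the $\ell_i$ gives its leading part a favourable sign. Wang \cite{Wang}, following Ref.~\cite{GLWZ}, used this sign for diffusions, and related effects are known for antiferromagnetic Ising models \cite{AKV,MS}. To use it without derivatives of $\phi$, we combine it with the symmetrisation of Boudou, Caputo, Dai Pra and Posta \cite{BCDP}.

\begin{lemma}
\label{lem:var}
There is an absolute constant $c_0\ge1$ with the following property. Put $\eta=c_0(1+B)^2/M$, and replace the $M$ copies of $\gamma$ in Eq.~\eqref{eq:pi} by arbitrary probability measures. Suppose that $1\le G<1/\eta$ and that $\E\Var_jF\le G\sum_I\E\Var_{(j,I)}F$ for all $j$ and $F$. Then
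\begin{equation}
\Var F\le\frac1{1-G\eta}\sum_j\E\Var_jF .
\label{eq:var}
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi_\alpha=1-\E_\alpha$, $\mathcal A_j=\sum_I\Pi_{(j,I)}$ and $\mathcal A=\sum_j\mathcal A_j$. We first bound $\E[\Pi_\alpha F\,\Pi_{\alpha'}F]$ from below for blocks in different branches $j\ne k$. If the cells also differ, the two blocks are independent given the rest. The projections then commute, and the term is non-negative.

Suppose both blocks lie in the cell $I$. Call their contents $X$ and $Y$, and fix everything else. Their joint law is proportional to $e^{-J(X,Y)}\mu_1(dX)\mu_2(dY)$ for some probability measures $\mu_1,\mu_2$, where
\begin{equation}
J=\beta M\sum_{t\in I}\Big[R\Big(g_t+\frac{\phi_{X_t}+\phi_{Y_t}}M\Big)-R\Big(g_t+\frac{\phi_{X_t}}M\Big)-R\Big(g_t+\frac{\phi_{Y_t}}M\Big)+R(g_t)\Big].
\end{equation}
Here $\phi_w=\phi(w,\cdot)$, and $g_t$ is the output with both branches removed. The bound on second derivatives gives $|J|\le B/(2M)\le1$. The density of the joint law relative to the product of its marginals is
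\begin{equation}
\psi=\frac{e^{-J}\,\mu_1\mu_2(e^{-J})}{\mu_1(e^{-J})\,\mu_2(e^{-J})},
\label{eq:psi}
\end{equation}
where $\mu_1$ averages over the first argument and $\mu_2$ over the second.

Given $(X,Y)$, draw $X'$ from the conditional law of the first block given $Y$. Independently, draw $Y'$ from that of the second block given $X$. Put $\Delta=F(X',Y)-F(X,Y)$ and $\Delta'=F(X,Y')-F(X,Y)$. Then $\E[\Pi_\alpha F\,\Pi_{\alpha'}F]=\E[\Delta\Delta']$.

Relative to the product of marginals, the four variables have density $\psi(X,Y)\psi(X',Y)\psi(X,Y')$. After multiplication by $\psi(X',Y')$, this is invariant under $X\leftrightarrow X'$ and under $Y\leftrightarrow Y'$. Averaging $\Delta\Delta'$ over these exchanges gives
\begin{equation}
\tfrac14\big[F(X,Y)-F(X',Y)-F(X,Y')+F(X',Y')\big]^2\ge0 .
\end{equation}
Hence $\E[\psi(X',Y')\Delta\Delta']\ge0$, and
\begin{equation}
\E[\Pi_\alpha F\,\Pi_{\alpha'}F]\ge\E\big[(1-\psi(X',Y'))\Delta\Delta'\big].
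\label{eq:sym}
\end{equation}

We now expand the right side. From Eq.~\eqref{eq:psi},
\begin{equation}
1-\psi=J-\mu_1J-\mu_2J+\mu_1\mu_2J+O(B^2/M^2).
\end{equation}
The conditional laws of $X'$ and $Y'$ are within $O(B/M)$ of $\mu_1$ and $\mu_2$ in total variation. They may therefore replace $\mu_1$ and $\mu_2$ here without changing the order of the error. At the current trajectory, define
\begin{equation}
\langle a,b\rangle_t=\frac1N\sum_ia(x_i)\cdot\nabla^2\ell_i(f_{\theta_t}(x_i))\,b(x_i).
\end{equation}
This form is positive semidefinite and does not depend on $j$ or $k$. All outputs entering $J(X',Y')$ are within $4/M$ of $f_{\theta_t}$, so the bound on third derivatives gives
\begin{equation}
J(X',Y')=\frac\beta M\sum_{t\in I}\langle\phi_{X'_t},\phi_{Y'_t}\rangle_t+O(B/M^2).
\end{equation}
For $t\in I$ let $v_{j,t}=\Cov_{(j,I)}(F,\phi_{w_{j,t}})$. Insert the expansions in Eq.~\eqref{eq:sym} and average over $X'$ and $Y'$. Using $\E|\Delta\Delta'|\le\E[\Var_\alpha F+\Var_{\alpha'}F]$ for the error terms,
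\begin{equation}
\E[\Pi_\alpha F\,\Pi_{\alpha'}F]\ge\frac\beta M\sum_{t\in I}\E\langle v_{j,t},v_{k,t}\rangle_t-\frac{c(1+B)^2}{M^2}\E[\Var_\alpha F+\Var_{\alpha'}F].
\label{eq:pair}
\end{equation}

Positivity of the form, followed by the Cauchy--Schwarz inequality and $|\phi|\le1$, gives
\begin{equation}
\sum_{j\ne k}\langle v_{j,t},v_{k,t}\rangle_t\ge-\sum_j\langle v_{j,t},v_{j,t}\rangle_t\ge-\sum_j\Var_{(j,I)}F .
\end{equation}
A block contains at most $n$ times and shares its cell with $M-1$ other blocks. Summing Eq.~\eqref{eq:pair} therefore yields, for a suitable $c_0$ and with norms in $L^2$,
\begin{equation}
\|\mathcal AF\|^2\ge\sum_j\|\mathcal A_jF\|^2-\eta\sum_j\E[F\mathcal A_jF].
\end{equation}
By hypothesis the non-zero spectrum of $\mathcal A_j$ is at least $1/G$, so $\E[F\mathcal A_jF]\le G\|\mathcal A_jF\|^2$. Thus
\begin{equation}
\|\mathcal AF\|^2\ge(1-G\eta)\sum_j\|\mathcal A_jF\|^2\ge\frac{1-G\eta}G\,\E[F\mathcal AF].
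\label{eq:A2}
\end{equation}

It follows that $\mathcal A$ has a spectral gap. A function in its kernel has $\Var_jF=0$ for all $j$. It is then constant, because the measure is equivalent to a product over branches. We can therefore solve $\mathcal AU=F-\E F$. Since $\E_j\mathcal A_j=0$,
\begin{equation}
\Var F=\sum_j\E[(F-\E_jF)\mathcal A_jU]\le\Big(\sum_j\E\Var_jF\Big)^{1/2}\Big(\sum_j\|\mathcal A_jU\|^2\Big)^{1/2}.
\end{equation}
By Eq.~\eqref{eq:A2} applied to $U$, the last sum is at most $\Var F/(1-G\eta)$. This proves Eq.~\eqref{eq:var}.
\end{proof}

\subsection{Entropy within a cell}

For one cell, Lemma~\ref{lem:var} applies with $G=1$ whatever the reference measures are. This freedom allows us to pass from variance to entropy, by the entropic independence argument of Anari \emph{et al.}~\cite{EI}.

\begin{lemma}
\label{lem:cell}
Consider the measure \eqref{eq:pi} on a single cell, with an arbitrary reference measure for each branch. If $\eta\le1/3$, then
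\begin{equation}
\Ent F\le e^{3\eta(1+\log M)}\sum_j\E\Ent_jF .
\end{equation}
\end{lemma}

\begin{proof}
Let $a=1/(1-\eta)$ and normalise $\E F=1$. Let $F_j$ be the conditional mean of $F$ given branch $j$. For $u\in[0,1]$ set
\begin{equation}
z_j=1+u(F_j-1),\qquad b_j=\frac{F_j-1}{z_j},\qquad\Psi(u)=\log\E\prod_jz_j^{1/a}.
\end{equation}
Then $\Psi(0)=\Psi'(0)=0$, and
\begin{equation}
\Psi''(u)=\frac1{a^2}\Var^{u}\Big(\sum_jb_j\Big)-\frac1a\sum_j\E^{u}b_j^2 ,
\end{equation}
where the superscript denotes reweighting by $\prod_jz_j^{1/a}$. This reweighting changes only the reference measures. Lemma~\ref{lem:var} therefore gives $\Var^u(\sum_jb_j)\le a\sum_j\E^ub_j^2$, so $\Psi''\le0$ and $\Psi(1)\le0$. Apply the variational inequality $\Ent F\ge\E[FU]-\log\E e^U$ to $U=a^{-1}\sum_j\log F_j$. The result is
\begin{equation}
\sum_j\Ent F_j\le a\Ent F .
\label{eq:sub}
\end{equation}

Fixing a branch amounts to giving it a point mass as reference measure. Let $C_k$ be the best constant in the claimed inequality over all such systems with $k$ free branches, so that $C_1=1$. For each free $j$, the chain rule reads $\Ent F=\Ent F_j+\E\Ent(F\,|\,\text{branch }j)$. Summing over the free branches and using Eq.~\eqref{eq:sub} gives $(k-a)C_k\le(k-1)C_{k-1}$. As $a-1\le3\eta/2\le1/2$,
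\begin{equation}
\log C_M\le\sum_{k=2}^M\frac{2(a-1)}{k-1}\le3\eta(1+\log M).
\end{equation}
\end{proof}

\subsection{Proof of the theorem}

It remains to establish Eq.~\eqref{eq:fact}. Suppose first that $n<\tau$ and $M\ge3c_0(1+B)^2C_*$.

By Eq.~\eqref{eq:one}, every admissible ensemble satisfies the hypothesis of Lemma~\ref{lem:var} with $G=C_*$, and $G\eta\le1/3$. Hence Eq.~\eqref{eq:ES} holds, and Lemma~\ref{lem:cut} applies to $\pi$. Under $\pi^y$ the cells are independent, and each is covered by Lemma~\ref{lem:cell}. Since $(1+\log M)/M\le1$,
\begin{equation}
\Ent_\pi F\le C_*\,\E\Ent_{\pi^y}F\le C_*\,e^{3c_0(1+B)^2}\sum_\alpha\E_\pi\Ent_\alpha F ,
\end{equation}
where the last step also drops the conditioning on $y$. Enlarging $c$ gives Eq.~\eqref{eq:wide}.

For arbitrary $M$, regard $\pi$ as one tilted chain in dimension $Md$. Each potential $\beta MR(f_{\theta_t})$ has oscillation at most $MB/n$. Equation~\eqref{eq:one}, with $MB$ in place of $B$, therefore factorises the entropy over cells. Given the other cells, the law of one cell is a product over branches times a weight whose logarithm has oscillation at most $MB$. The Holley--Stroock perturbation argument \cite{HS} factorises its entropy over branches at the price of a factor $e^{MB}$. This gives Eq.~\eqref{eq:narrow}.

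If $n=\tau$, which includes the case $\lambda=0$, there is one cell and nothing to cut. Lemma~\ref{lem:cell} and the same perturbation argument give the two bounds directly. \qed

\section{Trained loss and lower bounds}
\label{sec:further}

\subsection{Loss of the trained ensemble}

The scaling $s=\beta M$ is strong enough to train the networks. Let $\nu$ be any law for the trajectory of one branch, and let $f^\nu_t=\E_\nu\phi(w_t,\cdot)$ be the corresponding infinitely wide networks. The Gibbs variational principle gives
\begin{equation}
\E_\pi H+\KL(\pi\|\gamma^{\otimes M})\le\E_{\nu^{\otimes M}}H+M\KL(\nu\|\gamma).
\end{equation}
Under $\nu^{\otimes M}$, the output $f_{\theta_t}(x_i)$ has mean $f_t^\nu(x_i)$ and mean square deviation at most $1/M$. Taylor's theorem then yields
\begin{equation}
\frac1\tau\sum_t\E_\pi R(f_{\theta_t})\le\frac1\tau\sum_tR(f_t^\nu)+\frac{\KL(\nu\|\gamma)}{\beta\tau}+\frac1{2M}.
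\end{equation}
Stopping the algorithm at total variation distance $\varepsilon$ adds at most $2\varepsilon$. The value of $\beta$ needed to compete with a given $\nu$ is thus set by its relative entropy per unit time, and does not grow with $M$.

\subsection{Moves of whole models}

The shooting and bridge moves of Ref.~\cite{MRG} redraw every parameter of at least one model. They are exponentially slow already in the simplest case covered by Theorem~\ref{thm}. Take $N=1$, scalar outputs, $\ell_1(f)=-f$, and any $\phi(\cdot,x_1)$ that is not almost everywhere constant. Then $\pi=\mu^{\otimes M}$, and each type of proposal is a product $q^{\otimes M}$, with $\mu$ and $q$ independent of $M$.

Since $\min(a,b)\le\sqrt{ab}$, the stationary Metropolis acceptance is at most $\varrho^M$. Here $\varrho$ is the Hellinger affinity between $\mu(dw)q(w,dw')$ and its reversal. The tilt is not constant, so $q$ is not reversible for $\mu$ and $\varrho<1$. This remains true if the weight decay is absorbed into the proposal. For fixed $\tau$ there are finitely many types of move, and we take the largest $\varrho$. Testing on the indicator of a set of probability $1/2$ bounds the spectral gap by $2\varrho^M$. The relaxation time is therefore exponential in $M$, whereas for Algorithm~\ref{alg} it is linear.

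\subsection{Dependence on temperature}

No method that only evaluates $\phi$ can have a cost subexponential in $B$ over our whole class. Take $\tau=M=N=1$ and $\ell_1(f)=-f$. Divide $\mathbb R^d$ into $\lfloor e^B\rfloor$ sets of equal $\gamma$ probability. Let $\phi=1$ on one of them, chosen uniformly, and $\phi=-1$ elsewhere. The chosen set has probability at least $1/2$ under $\pi$.

Suppose an algorithm makes at most $k$ evaluations, and count its output as one more. It sees only the value $-1$ until it hits the chosen set, so it hits that set with probability at most $(k+1)/\lfloor e^B\rfloor$. To be within total variation $1/4$ of $\pi$ for every choice, it needs $k\ge\lfloor e^B\rfloor/4-1$.

\section{Conclusions}
\label{sec:conc}

We have shown that the trajectory ensembles of Ref.~\cite{MRG} can be sampled in logarithmically many sweeps, without gradients and with exact minibatches, for networks that average bounded branches. The rate is controlled by the correlation time $n$ and the accumulated inverse temperature $B$. Hypercontractivity removes the dependence on the size of a branch, decay of correlations removes that on the length of the trajectory, and convexity of the loss in the output removes that on the width.

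The result concerns scaling with size. Its constants are far too large to predict practical running times, and we have not tested the algorithm numerically. For wide networks and for $M=1$, our bound on $\log\Gamma$ is of order $(1+B)^2\log(2n)$, while the lower bound on the logarithm of the cost is of order $B$. At intermediate widths, the uniform bound from Eq.~\eqref{eq:narrow} is doubly exponential. Uniformity in $\tau$ requires weight decay, and, unlike Ref.~\cite{CNZ}, we need bounded outputs.

Lemma~\ref{lem:var} suggests a way to do better on particular tasks. It takes the single-branch constant $G$ as an input, so any improvement of $G$ that uses the structure of the data carries over to the spectral gap of all sufficiently wide ensembles.

\appendix
\section*{Appendix: Dimension-free correlations of a tilted Gaussian chain}

Here we prove Lemma~\ref{lem:corr}. Deriving a spectral gap from hypercontractive and positivity bounds is a known strategy for Schr\"odinger operators \cite{Aida}. We need a quantitative version for potentials that vary in time. Write $\gamma$ for the admissible chain and $\mu$ for the tilted one, and shift the potentials so that $0\le V_t\le B/n$.

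\emph{The Gaussian chain.} Fix $t$, and for $u\ge t$ let $\xi_u$ be the slope of the regression of $w_u$ on $w_t$ under $\gamma$. Then $\xi_t=1$ and, with $\kappa_\tau=0$,
\begin{equation}
\kappa_{u-1}(\xi_{u-1}-\xi_u)-\kappa_u(\xi_u-\xi_{u+1})=m_u\xi_u,\qquad u>t.
\end{equation}
The maximum principle gives $\xi_u\ge0$. Summing from $u$ to $\tau$ gives $\xi_{u-1}-\xi_u\ge m\sigma^2\sum_{v\ge u}\xi_v$, so $\xi$ is non-increasing. Summing again over $t<u\le t+n$,
\begin{equation}
1\ge\tfrac12m\sigma^2n(n+1)\,\xi_{t+n}\ge18\,\xi_{t+n}.
\end{equation}
The backward slope obeys the same bound, and the squared correlation is the product of the two slopes.

Let $z_t$ be $w_t$ centred and scaled to be a standard Gaussian vector under $\gamma$. The coordinates of $(z_t,z_{t+n})$ are then independent pairs with a common correlation in $[0,1/15]$. We extend the chain to all integer times by independent standard Gaussians with $V_t=0$, which preserves this property.

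For such a pair and $U,U'\ge0$, the hypercontractive inequality of Nelson \cite{Nelson} and its reverse, due to Borell \cite{Borell}, state that in every dimension
\begin{equation}
\|U\|_{14/15}\|U'\|_{14/15}\le\E_\gamma[U(z_t)U'(z_{t+n})]\le\|U\|_{16/15}\|U'\|_{16/15}.
\label{eq:hyper}
\end{equation}
The norms are taken in the standard Gaussian measure. H\"older's inequality gives
\begin{equation}
\|U\|_{16/15}\le\|U\|_1^{7/8}\|U\|_2^{1/8},\qquad
\|U\|_{14/15}\ge\|U\|_1^{8/7}\|U\|_2^{-1/7}.
\label{eq:holder}
\end{equation}

\emph{Weights of the past and future.} Define
\begin{equation}
a_t(z)=\E_\gamma\big[e^{-\sum_{u\le t}V_u}\,\big|\,z_t=z\big],\qquad
b_t(z)=\E_\gamma\big[e^{-\sum_{u\ge t}V_u}\,\big|\,z_t=z\big].
\end{equation}
By the Markov property, $b_t$ lies between $e^{-B}$ and $1$ times $\E_\gamma[b_{t+n}(z_{t+n})|z_t]$. By Eq.~\eqref{eq:hyper} and duality, this conditional mean has $L^2$ norm at most $\|b_{t+n}\|_{16/15}$. Hence
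\begin{equation}
\frac{\|b_t\|_2}{\|b_t\|_1}\le e^B\Big(\frac{\|b_{t+n}\|_2}{\|b_{t+n}\|_1}\Big)^{1/8}.
\end{equation}
Since $b_t=1$ for $t>\tau$, induction bounds the ratio by $e^{8B/7}$ for all $t$. The same holds for $a_t$.

\emph{Events at two times.} Let $A$ be an event determined by $z_t$, and $A'$ one determined by $z_{t+n}$. Normalise $a_t$ and $b_{t+n}$ to have mean one, and put $\omega=\E_\gamma[a_t1_A]$ and $\omega'=\E_\gamma[b_{t+n}1_{A'}]$. The potentials strictly between the two times contribute a factor in $[e^{-B},1]$. By Eqs.~\eqref{eq:hyper} and \eqref{eq:holder}, the unnormalised weight of $A\cap A'$ therefore lies between
\begin{equation}
e^{-B-16B/49}(\omega\omega')^{8/7}\qquad\text{and}\qquad e^{2B/7}(\omega\omega')^{7/8}.
\end{equation}
The normalisation obeys the same bounds with $\omega=\omega'=1$, so
\begin{equation}
e^{-2B}(\omega\omega')^{8/7}\le\mu(A\cap A')\le e^{2B}(\omega\omega')^{7/8}.
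\label{eq:two}
\end{equation}
Taking $A'$ to be the certain event gives
\begin{equation}
e^{-2B}\omega^{8/7}\le\mu(A)\le e^{2B}\omega^{7/8},
\label{eq:marg}
\end{equation}
and similarly for $A'$. Write $p=\mu(A)$, $q=\mu(A')$ and $\Lambda=e^{8B}$. Eliminating $\omega$ and $\omega'$ from Eq.~\eqref{eq:two}, and using $(7/8)^2\ge3/4$, we obtain
\begin{equation}
\Lambda^{-1}(pq)^{4/3}\le\mu(A\cap A')\le\Lambda(pq)^{3/4}.
\label{eq:sets}
\end{equation}

\emph{Part (a).} The Cauchy--Schwarz inequality gives $\omega\le e^{8B/7}\gamma(A)^{1/2}$. By Eq.~\eqref{eq:marg}, $\mu(A)\le e^{3B}\gamma(A)^{7/16}$. For a unit vector $v$ this implies
\begin{equation}
\mu(|v\cdot z_t|>r)\le\min\{1,e^{3B-7r^2/32}\},
\end{equation}
so that $\E_\mu(v\cdot z_t)^2\le\frac{32}7(1+3B)$. Each coordinate of $w_t$ has variance at most $1/m_t$ under $\gamma$, because the precision matrix dominates $\mathrm{diag}(m_t)$. This proves (a).

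\emph{Part (b).} Consider the reversible chain on two copies of $\mathbb R^d$ that jumps between $z_t$ and $z_{t+n}$ according to the conditional laws of $\mu$. Its stationary measure gives weight $1/2$ to each marginal. The correlation of two standardised functions is a Rayleigh quotient of this chain. By Cheeger's inequality \cite{LS}, it is at most $1-\Phi^2/2$. Here $\Phi$ is the infimum, over sets of mass at most $1/2$, of the stationary probability of leaving the set in one step, given a start inside it. Explicitly,
\begin{equation}
\Phi=\inf_{0<p+q\le1}\frac{\mu(A\setminus A')+\mu(A'\setminus A)}{p+q}.
\end{equation}
By symmetry assume $p\ge q$, so that $q\le1/2$.

If $p\le(2\Lambda)^{-2}$, the upper bound in Eq.~\eqref{eq:sets} gives
\begin{equation}
\mu(A\cap A')\le\Lambda\sqrt p\,\frac{p+q}2\le\frac{p+q}4,
\end{equation}
and the ratio is at least $1/2$. Otherwise, apply the lower bound to $A$ and the complement of $A'$. The ratio is then at least
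\begin{equation}
\frac{(p/2)^{4/3}}{2p\Lambda}\ge\frac{\Lambda^{-5/3}}8 .
\end{equation}
Thus $\Phi^2/2\ge\Lambda^{-10/3}/128\ge\delta$, which is (b) for $k=1$. Under $\mu$ the trajectory is a Markov chain, so conditional expectations over successive intervals of length $n$ compose. Each contracts centred functions in $L^2$ by a factor $1-\delta$, and (b) follows for all $k$. \qed

\end{document}
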